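# Large deviations for interacting diffusions on arbitrary networks of diverging degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bashiri and Bovier proved a large deviation principle (LDP) for unbounded spins coupled through the matrix $N^{-1}J((i-j)/N)$. We prove matching large deviation bounds for all interaction matrices with bounded absolute row and column sums and $\sum A_{ij}^2=o(N)$. The last condition is sharp. We identify every limiting rate function in terms of a limit of the networks. For the spin model, the local mean-field rate function is the correct one if and only if the matrices converge in cut norm. For Kac interactions of any mesoscopic range we obtain an LDP with a different, homogenized rate function.

## 1. Introduction

Consider the spin system
$$dX^i_t=-\Psi'(X^i_t)\,dt+\sum_jA_{ij}X^j_t\,dt+\sqrt2\,dB^i_t,\qquad i=0,\dots,N-1. \tag{1.1}$$

**Known results.**

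- Bashiri and Bovier [BB] take $A_{ij}=N^{-1}J((i-j)/N)$ with $J$ continuous and even, a polynomial $\Psi$ that dominates the interaction, and a class of initial densities. They prove an LDP for the empirical process, with a rate function in gradient-flow form.
- Müller [M] proves a path-space LDP that allows $J\in L^2$, a random environment, and more general drifts given by a fixed function of position and empirical measure.
- Oliveira and Reis [OR] and Coppini, Dietert and Giacomin [CDG] treat bounded interactions on random graphs of diverging degree, by comparison with a dense system. The comparison in [OR] uses the cut norm.
- Chaintron and Diez [CD] prove LDPs on dense networks under a continuity assumption in the label.
- The law of large numbers is known much more generally. Jabin, Poyato and Soler [JPS] prove it along subsequences, assuming only bounded absolute row and column sums and $\max|A_{ij}|\to0$. As noted in [CD], this setting is outside their framework.

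To my knowledge, large deviations have not been determined in the generality of [JPS]. The difficulty is that the interaction is no longer close to a function of the empirical measure.

**New results.**

1. We give large deviation bounds that are uniform over a class of matrices containing that of [JPS], under a sharp condition (Theorem 1).
2. We identify all limiting rate functions (Theorem 2).
3. We give a necessary and sufficient condition for the local mean-field LDP (Theorem 3). Sufficiency extends [BB, OR], and necessity is new. The gradient-flow form of [BB] persists for all symmetric limit kernels (Proposition 5).
4. We prove an LDP for Kac interactions of every range $1\ll\ell_N\ll N$ (Theorem 4).

The results hold on path space in the Wasserstein topology. Theorems 1, 2, 4 and the sufficiency in Theorem 3 need no symmetry, confinement or initial density. We do not treat multiplicative noise or random environments.

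We use Tanaka's pathwise construction [T, CDFM] and the action convergence of Backhausz and Szegedy [BS]. The covering argument in Section 5 adapts an idea from nonlinear large deviations for Gibbs measures [ChD, BM, A]. The condition $\sum A_{ij}^2=o(N)$ is the one Basak and Mukherjee [BM] use for the Potts model.

## 2. Setting and results

Let $|\cdot|$ be the maximum norm on $\mathbb R^d$. Put $\mathcal C=C([0,T];\mathbb R^d)$, $\|y\|_t=\sup_{s\le t}|y_s|$ and $\|y\|=\|y\|_T$. Write $H$ for relative entropy, $\mathsf d$ for the Wasserstein-1 distance, and $\mathcal P_1$ for the probability measures with finite first moment. The closed $\varepsilon$-neighbourhood of a set $B$ is $B^\varepsilon$.

Particles have positions $x_i$ in a compact metric space $S$, and i.i.d. noises $\zeta_i$ with law $R$ on a standard Borel space. They solve
$$X^i_t=w(x_i,\zeta_i)_t+\int_0^t\Big(b(X^i_s)+\sum_jA_{ij}\Gamma(X^i_s,X^j_s)\Big)ds. \tag{2.1}$$
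We assume the following throughout.

**(H1)** $\Gamma$ is Lipschitz, $b$ is continuous, and for some $c$ we have $\operatorname{sgn}(y_k-z_k)(b_k(y)-b_k(z))\le c|y-z|$ for all $y,z,k$.

**(H2)** $w$ is measurable with values in $\mathcal C$, the map $x\mapsto w(x,\zeta)$ is continuous in probability, and $\sup_x\mathbb Ee^{s\|w(x,\zeta)\|}<\infty$ for all $s>0$.

**(H3)** $\max_i\sum_j|A_{ij}|\le K$ and $\max_j\sum_i|A_{ij}|\le K$, for a fixed $K>0$.

Set
$$L_N=\frac1N\sum_i\delta_{(x_i,X^i)}\in\mathcal P_1(S\times\mathcal C),\qquad v(A)=\frac1N\sum_{i,j}A_{ij}^2 .$$
For the normalized adjacency matrix of a regular graph, $v(A)$ is the reciprocal of the degree. In general $v(A)\le K\max|A_{ij}|$.

The *spin model* is (1.1) with $S=\mathbb T=\mathbb R/\mathbb Z$, $x_i=i/N$, $\Psi\in C^2$ and $\inf\Psi''>-\infty$. The initial spins are independent with laws $\mu^{x_i}$, where $x\mapsto\mu^x$ is weakly continuous and each exponential moment is bounded in $x$. Representing the initial spins by quantile functions gives (H2).

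The assumptions of [BB] are a special case. Their initial densities are upper semicontinuous, have mass one and have a common Gaussian bound, so they are continuous in $x$ in $L^1(\mathbb R)$.

### Networks and their rate functions

A *network* $\mathcal G=(U,\pi,\xi,\mathsf A)$ consists of a standard probability space $(U,\pi)$, a measurable map $\xi:U\to S$, and a signed kernel $\mathsf A(u,du')$ such that
$$|\mathsf A|(u,U)\le K,\qquad \int|\mathsf A|(u,\cdot)\,\pi(du)\le K\pi .$$
Both $\mathsf A$ and $|\mathsf A|$ have norm at most $K$ on every $L^p(\pi)$. The matrix $A$ and the positions $x_i$ define a network $\mathcal G_N$ with uniform $\pi$.

A *profile* is a measurable family $\eta=(\eta_u)_{u\in U}$ in $\mathcal P_1(\mathcal C)$ with $\pi$-integrable first moment. Put
$$(\mathsf A\eta)_u=\int\eta_{u'}\,\mathsf A(u,du'),\qquad \Pi\eta=\int\delta_{\xi(u)}\otimes\eta_u\,\pi(du).$$
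Let $\sigma$ be a signed measure on $\mathcal C$ with total variation at most $K$ and finite first moment. For $\omega\in\mathcal C$, let $\Phi(\omega,\sigma)$ be the solution of
$$y_t=\omega_t+\int_0^t\big(b(y_s)+F^\sigma_s(y_s)\big)ds,\qquad F_s^\sigma(\theta)=\int\Gamma(\theta,z_s)\,\sigma(dz).$$
Let $P[x,\sigma]$ be the law of $\Phi(w(x,\zeta),\sigma)$. Define
$$I_{\mathcal G}(Q)=\inf\Big\{\int H\big(\eta_u\,\big|\,P[\xi(u),(\mathsf A\eta)_u]\big)\,\pi(du):\ \Pi\eta=Q\Big\},\qquad I_N=I_{\mathcal G_N}. \tag{2.2}$$

**Theorem 1.** *For all $M,\varepsilon>0$ there is $\delta>0$ such that the following holds whenever $N\ge1/\delta$ and $v(A)\le\delta$, for every choice of positions:*
$$\frac1N\log\mathbb P(L_N\in B)\le-\min\Big(M,\inf_{B^\varepsilon}I_N\Big)+\varepsilon\quad\text{for all Borel sets }B, \tag{U}$$
$$\frac1N\log\mathbb P\big(\mathsf d(L_N,Q)\le\varepsilon\big)\ge-I_N(Q)-\varepsilon\quad\text{whenever }I_N(Q)\le M. \tag{L}$$
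*Conversely, there is a choice of $b,\Gamma,w$ such that, for every sequence of matrices with $v(A^N)\not\to0$, the bound (U) fails for some $M,\varepsilon$ and infinitely many $N$.*

For a family $\mathfrak G$ of networks, let $\mathcal S_k(\mathfrak G)$ be the set of laws under $\pi$ of $(\xi,f,\mathsf Af)$, where $\mathcal G\in\mathfrak G$ and $f:U\to[-1,1]^k$ is measurable. This is a subset of the compact space $\mathcal P(S\times[-1,1]^k\times[-K,K]^k)$.

We write $\mathcal G_N\to\mathfrak G$ if $\mathcal S_k(\mathcal G_N)\to\mathcal S_k(\mathfrak G)$ in Hausdorff distance for every $k$. This is action convergence [BS] with positions added. Let $\bar I_{\mathfrak G}$ be the lower semicontinuous envelope of $\inf_{\mathcal G\in\mathfrak G}I_{\mathcal G}$.

**Theorem 2.** *(i) If $v(A^N)\to0$ and $\mathcal G_N\to\mathfrak G$, then $L_N$ satisfies the LDP in $(\mathcal P_1(S\times\mathcal C),\mathsf d)$ with speed $N$ and good rate function $\bar I_{\mathfrak G}$.*

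*(ii) Every sequence $(\mathcal G_N)$ has a subsequence that converges to a single network.*

### The local mean-field rate function

In the remaining statements $S=\mathbb T$ and $x_i=i/N$. Let $W$ be a real function on $\mathbb T^2$ with $\int|W(x,y)|dy\le K$ and $\int|W(x,y)|dx\le K$. It defines the network $\mathcal G_W=(\mathbb T,dx,\mathrm{id},W(x,y)dy)$. Here (2.2) reads
$$I_W(Q)=\int_{\mathbb T}H\Big(Q^x\,\Big|\,P\big[x,\textstyle\int W(x,y)Q^y\,dy\big]\Big)dx$$
if $Q=dx\,Q^x$, and $I_W(Q)=\infty$ otherwise.

The *flow* of $Q$ is the curve of laws of $(x,y_t)$ under $Q$, regarded as an element of $C([0,T];\mathcal P(\mathbb T\times\mathbb R^d))$. The flow of $L_N$ is the empirical process. Let $\mathcal I_W(\nu)$ be the infimum of $I_W$ over measures with flow $\nu$. Finally, put
$$W_N(x,y)=NA^N_{\lfloor Nx\rfloor,\lfloor Ny\rfloor},\qquad \|W\|_\square=\sup_{E,F}\Big|\int_{E\times F}W\Big|.$$

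**Theorem 3.** *The following are equivalent.*

*(a) $\|W_N-W\|_\square\to0$.*

*(b) For all $T,b,\Gamma,w$ satisfying (H1) and (H2), $L_N$ satisfies the LDP in $(\mathcal P_1(\mathbb T\times\mathcal C),\mathsf d)$ with good rate function $I_W$.*

*(c) For the spin model with one choice of $\Psi$, of $T>0$, and of an i.i.d. initial law $\mu$ of full support, the empirical process satisfies the large deviation upper bound with rate function $\mathcal I_W$.*

No condition on $v(A^N)$ is assumed in Theorem 3.

**Theorem 4.** *Let $J\in C_c(\mathbb R)$, $\ell_N\to\infty$ and $\ell_N/N\to0$. Put $A^N_{ij}=\ell_N^{-1}J((i-j)/\ell_N)$, with $i-j$ taken modulo $N$ in $(-N/2,N/2]$. Then $L_N$ satisfies the LDP with a good rate function that does not depend on $(\ell_N)$. It is the lower semicontinuous envelope of*
$$Q\mapsto\inf\int_{\mathbb T}\frac1\tau\int_0^\tau H\Big(\eta_{x,y}\,\Big|\,P\big[x,\textstyle\int J(s)\eta_{x,y-s}\,ds\big]\Big)\,dy\,dx .$$
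*The infimum is over $\tau\in\mathbb N$ and profiles that are $\tau$-periodic in $y$ and satisfy $Q=dx\,\tau^{-1}\int_0^\tau\eta_{x,y}dy$.*

*The unique zero of the rate function is the solution of $Q^x=P[x,(\int J)Q^x]$. If $J\not\equiv0$, then for a spin model as in Theorem 3(c), the rate function of the empirical process differs from $\mathcal I_W$ for every $W$.*

For example, if $\int J=0$ and $J\not\equiv0$, the spins have the hydrodynamic limit of independent spins but different large deviations.

## 3. Deterministic estimates

Constants $C$ depend only on $K,T,b,\Gamma,w,R$. They never depend on the network, $M$ or $\varepsilon$.

**Lemma 6.** *The map $\Phi$ is well defined. If $y=\Phi(\omega,\sigma)$ and $y'=\Phi(\omega',\sigma')$, then*
$$\|y-y'\|_t\le C\|\omega-\omega'\|_t+C\int_0^t|F_s^{\sigma-\sigma'}(y_s')|\,ds, \tag{3.1}$$
$$\|y\|_t\le C\Big(1+\|\omega\|_t+\int_0^t\!\!\int|z_s|\,|\sigma|(dz)\,ds\Big). \tag{3.2}$$

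*Proof.* Fix a coordinate of $y-y'$ that is nonzero at time $t$. Integrate its equation from its last zero before $t$, or from time $0$ if there is none. Its sign is constant on this interval. So (H1) and the Lipschitz bound on $F^\sigma_s$ bound its absolute value by
$$2\|\omega-\omega'\|_t+\int_0^t\big(C|y_s-y'_s|+|F_s^{\sigma-\sigma'}(y'_s)|\big)ds.$$
Gronwall's lemma gives (3.1). The same comparison with the zero path gives (3.2). Peano's theorem and (3.2) give global existence, and (3.1) gives uniqueness. ∎

Let $\mathsf d_t$ be the Wasserstein pseudometric for $\|\cdot\|_t$, and put $D_t(\eta,\eta')=\int\mathsf d_t(\eta_u,\eta_u')\,d\pi$. Profiles, up to null sets, form a complete metric space under $D=D_T$. Also $\mathsf d(\Pi\eta,\Pi\eta')\le D(\eta,\eta')$.

For a profile $\lambda$ of inputs, define
$$(\mathcal T_\lambda\eta)_u=\Phi(\cdot,(\mathsf A\eta)_u)_\#\lambda_u .$$
The fields generated at $u$ by $\eta$ and $\eta'$ differ at time $s$ by at most $C\int\mathsf d_s(\eta_{u'},\eta'_{u'})|\mathsf A|(u,du')$. Hence Lemma 6 and the $L^1$ bound on $|\mathsf A|$ give
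$$D_t(\mathcal T_\lambda\eta,\mathcal T_{\lambda'}\eta')\le CD(\lambda,\lambda')+C\int_0^tD_s(\eta,\eta')\,ds .$$
An iterate of $\mathcal T_\lambda$ is therefore a contraction, and $\mathcal T_\lambda$ has a unique fixed point $\eta[\lambda]$. Gronwall's lemma gives
$$D(\eta[\lambda],\eta[\lambda'])\le CD(\lambda,\lambda'),\qquad D(\eta,\eta[\lambda])\le CD(\eta,\mathcal T_\lambda\eta). \tag{3.3}$$
On $\mathcal G_N$, the inputs $\lambda_i=\delta_{w(x_i,\zeta_i)}$ give $\eta[\lambda]_i=\delta_{X^i}$.

A *tilt* is a measurable family $q=(q_u)$ of laws on the noise space with
$$\operatorname{Ent}(q):=\int H(q_u|R)\,d\pi<\infty.$$
Put $\lambda^q_u=w(\xi(u),\cdot)_\#q_u$. This is a profile, by (H2) and the entropy inequality
$$\int f\,dq_u\le H(q_u|R)+\log\int e^f dR. \tag{3.4}$$
We claim that
$$I_{\mathcal G}(Q)=\inf\{\operatorname{Ent}(q):\ \Pi\eta[\lambda^q]=Q\}. \tag{3.5}$$
The inequality "$\le$" holds because relative entropy decreases under maps. For "$\ge$", take $\eta$ of finite cost in (2.2). Define $dq_u/dR$ by composing the density $d\eta_u/dP[\xi(u),(\mathsf A\eta)_u]$ with the map $\Phi(w(\xi(u),\cdot),(\mathsf A\eta)_u)$. Then $q$ has the same cost as $\eta$, and $\mathcal T_{\lambda^q}\eta=\eta$.

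Let $Q_{\mathcal G}=\Pi\eta[\lambda^R]$ be the measure given by the trivial tilt. We have
$$\mathsf d(\lambda^q_u,\lambda_u^R)\le\int\|w(\xi(u),\cdot)\|\,d|q_u-R|=\int f\,d(q_u-R)$$
for a function $f$ with $|f|=\|w(\xi(u),\cdot)\|$. By (H2), $\log\mathbb Ee^{s(f-\mathbb Ef)}\le Cs^2$ for $0<s\le1$. So (3.3)–(3.5) give
$$\mathsf d(Q,Q_{\mathcal G})\le C\big(s^{-1}I_{\mathcal G}(Q)+s\big),\qquad 0<s\le1. \tag{3.6}$$

## 4. A finite model, uniform over all networks

Fix $M>1$ and $0<\varepsilon<1/4$. Constants $C_*$ may depend on $M$ and $\varepsilon$, but not on the network.

**Finitely many inputs.** Put $s=(M+1)/\varepsilon$. For each $x$, dominated convergence gives a simple $\mathcal C$-valued function $f$ with $\mathbb Ee^{s\|w(x,\zeta)-f(\zeta)\|}<2$. By (H2) and uniform integrability, this inequality persists in a neighbourhood of $x$.

Combine finitely many such functions with a partition of unity on $S$. By convexity we obtain a measurable map $\zeta\mapsto a(\zeta)\in\{1,\dots,m\}$ and continuous maps $w_a:S\to\mathcal C$ such that
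$$\sup_x\mathbb E\exp\big(s\|w(x,\zeta)-w_{a(\zeta)}(x)\|\big)\le2. \tag{4.1}$$
We may assume that the law $\rho$ of $a(\zeta)$ has full support.

Let $\Delta_m$ be the probability simplex, with vertices $e_a$. For $p:U\to\Delta_m$, put
$$\tilde\lambda^p_u=\sum_ap_a(u)\delta_{w_a(\xi(u))},\qquad \operatorname{Ent}(p)=\int H(p(u)|\rho)\,d\pi .$$

**Finitely many paths.** The inputs $w_a(x)$ range over a compact set. By (3.2), for suitable $c_1,c_2$ the profiles supported on $\{y:|y_t|\le c_1e^{c_2t}\text{ for all }t\}$ form a closed set that is invariant under every $\mathcal T_{\tilde\lambda^p}$. This set contains $\eta[\tilde\lambda^p]$.

The paths of this fixed point thus have uniformly bounded drift. By Arzelà–Ascoli they lie in a compact subset of $\mathcal C$ that is independent of $p$ and of the network. Let $y^1,\dots,y^n$ be an $\varepsilon$-net of that set. Write $[h]=\sum_lh_l\delta_{y^l}$ for $h\in\mathbb R^n$.

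For $g:U\to\Delta_n$, the measure $\Pi[g]$ belongs to the compact set
$$\mathcal M=\mathcal P(S\times\{y^1,\dots,y^n\}).$$

For $x\in S$, $p\in\Delta_m$, $g\in\Delta_n$ and $|h|_1\le K$, define
$$r(x,p,g,h)=\mathsf d\Big([g],\ \sum_ap_a\delta_{\Phi(w_a(x),[h])}\Big).$$
This function is **jointly convex in $(p,g)$**. By Lemma 6 it is continuous, and it is $C_*$-Lipschitz in $h$. For functions $p,g$ on a network, define the residual
$$\operatorname{Res}(p,g)=\int r(\xi,p,g,\mathsf Ag)\,d\pi=D([g],\mathcal T_{\tilde\lambda^p}[g]).$$

**Lemma 7.** *On every network the following hold.*

*(a) For every $p$ there is $g$ with $\operatorname{Res}(p,g)\le C\varepsilon$.*

*(b) If $I_{\mathcal G}(Q)\le M-1$, there are $p,g$ with*
$$\operatorname{Ent}(p)\le I_{\mathcal G}(Q)+\varepsilon,\qquad \operatorname{Res}(p,g)+\mathsf d(\Pi[g],Q)\le C\varepsilon .$$

*(c) If $\operatorname{Ent}(p)\le M$, there is $Q$ with $I_{\mathcal G}(Q)\le\operatorname{Ent}(p)$ and $\mathsf d(Q,\Pi[g])\le C(\varepsilon+\operatorname{Res}(p,g))$ for every $g$.*

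*(d) On $\mathcal G_N$, put $\hat p(i)=e_{a(\zeta_i)}$. There is an event $\Omega_0$ with $\mathbb P(\Omega_0^c)\le e^{-MN}$ on which $\mathsf d(L_N,\Pi[g])\le C(\varepsilon+\operatorname{Res}(\hat p,g))$ for every $g$.*

*Proof.* For (a), project $\eta[\tilde\lambda^p]$ onto the net and use that $\mathcal T_{\tilde\lambda^p}$ is $C$-Lipschitz.

By (3.3), for all $\lambda,p,g$,
$$\mathsf d(\Pi\eta[\lambda],\Pi[g])\le CD(\lambda,\tilde\lambda^p)+C\operatorname{Res}(p,g). \tag{4.2}$$
If $\operatorname{Ent}(q)\le M$ and $p(u)=a_\#q_u$, then $\operatorname{Ent}(p)\le\operatorname{Ent}(q)$. Moreover (3.4) and (4.1) give $D(\lambda^q,\tilde\lambda^p)\le\varepsilon$.

For (b), apply this to a nearly optimal $q$ in (3.5), and use (a) and (4.2). For (c), apply it to $q_u=\sum_jp_j(u)R(\,\cdot\mid a(\zeta)=j)$, which has $\operatorname{Ent}(q)=\operatorname{Ent}(p)$.

For (d), let
$$\Omega_0=\Big\{\frac1N\sum_i\|w(x_i,\zeta_i)-w_{a(\zeta_i)}(x_i)\|\le\varepsilon\Big\}.$$
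By (4.1), $\mathbb P(\Omega_0^c)\le2^Ne^{-(M+1)N}\le e^{-MN}$. Now apply (4.2). ∎

## 5. Proof of Theorem 1

Since $C$ does not depend on $M$ or $\varepsilon$, it suffices to prove the bounds with $C\varepsilon$ in place of $\varepsilon$ and $M-1$ in place of $M$.

### Upper bound

Give $\mathbb R^N$ the $L^2(\pi)$ norm, and fix $\kappa>0$. The squared singular values of $A$ sum to $Nv(A)$, so at most $N\delta/\kappa^2$ singular values exceed $\kappa$. All of them are at most $K$. Covering a ball of radius $K$ in the corresponding subspace, we see that $A[0,1]^N$ is covered by at most
$$(1+2K/\kappa)^{N\delta/\kappa^2}$$
sets of diameter at most $4\kappa$. Choose $\kappa$ with $4n\kappa C_*\le\varepsilon$, where $C_*$ is the Lipschitz constant of $r$ in $h$.

For each of the finitely many values of $\hat p$, choose $\hat g$ by Lemma 7(a). Apply the covering to each of the $n$ components of $A\hat g$. Also partition $\mathcal M$ into finitely many sets of diameter at most $\varepsilon$. This partitions the values of $\hat p$ into cells such that, within a cell,
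$$\int|A\hat g-A\hat g'|_1\,d\pi\le4n\kappa,\qquad \mathsf d(\Pi[\hat g],\Pi[\hat g'])\le\varepsilon. \tag{5.1}$$
If $\delta$ is small and $N\ge1/\delta$, there are at most $e^{\varepsilon N}-1$ cells.

Let $E$ be a cell with $\mathbb P(E)\ge e^{-MN}$. Put $\bar p=\mathbb E[\hat p\mid E]$ and $\bar g=\mathbb E[\hat g\mid E]$. Relative entropy with respect to a product measure dominates the sum of the marginal relative entropies. Hence
$$N\operatorname{Ent}(\bar p)\le H(\mathbb P(\cdot\mid E)\,|\,\mathbb P)=-\log\mathbb P(E).$$
By convexity, (5.1) also holds with $\bar g$ in place of $\hat g'$. Jensen's inequality, with the last argument of $r$ held fixed, gives
$$\operatorname{Res}(\bar p,\bar g)\le\mathbb E\Big[\int r(\xi,\hat p,\hat g,A\bar g)\,d\pi\,\Big|\,E\Big]\le\mathbb E[\operatorname{Res}(\hat p,\hat g)\mid E]+4n\kappa C_*\le C\varepsilon .$$
By Lemma 7(c) and (d), there is a measure $Q_E$ such that
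$$\mathbb P(E)\le e^{-NI_N(Q_E)},\qquad \mathsf d(L_N,Q_E)\le C\varepsilon\ \text{ on }E\cap\Omega_0 .$$
Thus every cell that meets $\Omega_0\cap\{L_N\in B\}$ has probability at most $\exp(-N\min(M,\inf_{B^{C\varepsilon}}I_N))$. Summing over the cells and adding $\mathbb P(\Omega_0^c)$ proves (U).

### Lower bound

Let $I_N(Q)\le M-1$, and take $p,g$ from Lemma 7(b). On an auxiliary probability space, choose independent pairs $(a_i,l_i)$ with marginals $p(i)$ and $g(i)$, coupled optimally:
$$\mathbb E\big\|y^{l_i}-\Phi(w_{a_i}(x_i),[Ag(i)])\big\|=r(x_i,p(i),g(i),Ag(i)).$$
Put $p'(i)=e_{a_i}$ and $g'(i)=e_{l_i}$. We need three estimates, valid for small $\delta$.

First, independence gives $\mathbb E\int|A(g'-g)|_1d\pi\le n\sqrt{v(A)}$. Therefore
$$\mathbb E\operatorname{Res}(p',g')\le\operatorname{Res}(p,g)+C_*n\sqrt\delta\le C\varepsilon .$$

Second, $\mathbb E\,\mathsf d(\Pi[g'],\Pi[g])\le\varepsilon$. Indeed, on the compact set $S\times\{y^1,\dots,y^n\}$ the 1-Lipschitz functions vanishing at a given point have a finite $\varepsilon/4$-net. The integral of each net function against $\Pi[g']-\Pi[g]$ is centred and has variance at most $C_*/N$.

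Third, the variable $N^{-1}\sum_i\log(p_{a_i}(i)/\rho_{a_i})$ has mean $\operatorname{Ent}(p)$. Its variance is at most $C_*/N$, because $t\log^2t$ is bounded on $[0,1]$.

By the Markov and Chebyshev inequalities, with probability at least $1/2$,
$$\operatorname{Res}(p',g')+\mathsf d(\Pi[g'],Q)\le C\varepsilon,\qquad \prod_i\rho_{a_i}\ge e^{-N(\operatorname{Ent}(p)+\varepsilon)}\prod_ip_{a_i}(i). \tag{5.2}$$
Let $\Sigma$ be the set of sequences $(a_i)$ for which (5.2) holds for some $(l_i)$. Then
$$\rho^{\otimes N}(\Sigma)\ge\tfrac12e^{-N(I_N(Q)+2\varepsilon)}.$$
On $\Omega_0\cap\{(a(\zeta_i))_i\in\Sigma\}$, Lemma 7(d) gives $\mathsf d(L_N,Q)\le C\varepsilon$. Once $e^{N\varepsilon}\ge4$, this event has probability at least
$$\tfrac12e^{-N(I_N(Q)+2\varepsilon)}-e^{-MN}\ge e^{-N(I_N(Q)+3\varepsilon)}.$$
This proves (L).

### Sharpness

Take $d=2$, $b=0$, $\Gamma(y,z)=(0,z_1)$ and the constant input $w=(\zeta,0)$, where $\zeta$ is a uniform sign. Then $X^i_t=(\zeta_i,t(A\zeta)_i)$, whereas the second coordinate vanishes under $Q_{\mathcal G_N}$.

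Suppose that for all $M,\varepsilon$, the bound (U) holds for all large $N$. By (3.6), $\mathsf d(L_N,Q_{\mathcal G_N})\to0$ in probability. Since $|A\zeta|\le K$, it follows that
$$v(A)=\mathbb E\int|A\zeta|^2d\pi\le K\,\mathbb E\int|A\zeta|\,d\pi\longrightarrow0. \tag{5.3}$$
This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

**Lemma 8.** *Given $M,\varepsilon$ as in Section 4, there are $k$ and $\delta$ with the following property. Suppose $\mathcal S_k(\mathcal G)\subset\mathcal S_k(\mathfrak G')^\delta$ and $I_{\mathcal G}(Q)\le M-1$. Then there are $\mathcal G'\in\mathfrak G'$ and $Q'$ with*
$$\mathsf d(Q,Q')\le C\varepsilon,\qquad I_{\mathcal G'}(Q')\le I_{\mathcal G}(Q)+2\varepsilon .$$

*Proof.* Take $k=m+n$, and let $f=(p,g)$ be given by Lemma 7(b). Choose $\mathcal G'$ and $f'$ so that the laws of $(\xi',f',\mathsf A'f')$ and $(\xi,f,\mathsf Af)$ are within $2\delta$.

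Project $f'$ pointwise onto $\Delta_m\times\Delta_n$, obtaining $(p',g')$. This changes $f'$, and hence $\mathsf A'f'$, by at most $C_*\delta$ in $L^1$.

The quantities $\operatorname{Ent}(p)$, $\operatorname{Res}(p,g)$ and $\Pi[g]$ are continuous functions of the law of $(\xi,p,g,\mathsf Ag)$, which ranges in a fixed compact space. For small $\delta$, each therefore changes by at most $\varepsilon$ when we pass to $(p',g')$. Apply Lemma 7(c). ∎

**Proof of (i).** By Lemma 7(b), a level set of $\bar I_{\mathfrak G}$ lies within $C\varepsilon$ of a compact set, for every $\varepsilon$. It is closed in a complete space, so it is compact.

Let $F$ be closed. For large $N$, Lemma 8 applied from $\mathcal G_N$ to $\mathfrak G$ gives
$$\inf_{F^\varepsilon}I_N\ge\min\Big(M-1,\ \inf_{F^{C\varepsilon}}\bar I_{\mathfrak G}-2\varepsilon\Big).$$
Insert this in (U), then let $\varepsilon\to0$ and $M\to\infty$. Since the level sets are compact, $\inf_{F^{C\varepsilon}}\bar I_{\mathfrak G}\to\inf_F\bar I_{\mathfrak G}$. This gives the upper bound.

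Let $O$ be open, $Q\in O$, $\mathcal G\in\mathfrak G$ and $I_{\mathcal G}(Q)<\infty$. Lemma 8 applied from $\mathcal G$ to $\mathcal G_N$, followed by (L), gives
$$\liminf_N\frac1N\log\mathbb P(L_N\in O)\ge-I_{\mathcal G}(Q).$$
A function and its lower semicontinuous envelope have the same infimum over an open set. This gives the lower bound.

**Proof of (ii).** We adapt the compactness argument of [BS]. Pass to a subsequence along which each $\mathcal S_k(\mathcal G_N)$ converges to a compact set $\Sigma_k$.

Call a sequence $f=(f^N)$ of functions $\{0,\dots,N-1\}\to[-1,1]$ a *coordinate*. Choose countably many coordinates such that a dense subset of each $\Sigma_k$ consists of limits of laws of $(\xi,f^N,A^Nf^N)$, where $f$ is a $k$-tuple of chosen coordinates.

For each $j$, fix a countable dense set of continuous functions $\varphi:S\times[-1,1]^j\to[-1,1]$ that contains the $j$ coordinate projections. Enlarge the chosen coordinates to a countable set $\mathcal E$ closed under all the operations
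$$(f_1,\dots,f_j)\mapsto\big(K^{-1}A^N\varphi(\xi,f_1^N,\dots,f_j^N)\big)_N .$$

Let $U=S\times[-1,1]^{\mathcal E}$, with $\xi$ the first projection, and put $\iota_N(i)=(x_i,(f^N(i))_{f\in\mathcal E})$. Along a further subsequence we have weak limits
$$\frac1N\sum_i\delta_{\iota_N(i)}\to\pi,\qquad\frac1N\sum_{i,j}(A^N_{ij})^\pm\delta_{(\iota_N(i),\iota_N(j))}\to\alpha^\pm .$$
Both marginals of $\alpha^++\alpha^-$ are at most $K\pi$. So the disintegration $\alpha^+-\alpha^-=\pi(du)\mathsf A(u,du')$ defines a network $\mathcal G$.

Each $\varphi$, applied to a tuple of coordinates, is a continuous function on $U$. By construction $A^N(\varphi\circ\iota_N)=\varphi^*\circ\iota_N$, where $\varphi^*$ is $K$ times a coordinate function. Testing against continuous functions and passing to the limit gives $\mathsf A\varphi=\varphi^*$ almost everywhere.

For any $k$-tuple of such functions, the law of $(\xi,\varphi,\mathsf A\varphi)$ is therefore the limit of the corresponding laws on $\mathcal G_N$. These limits form a dense subset of $\Sigma_k$. They are also dense in $\mathcal S_k(\mathcal G)$, since the functions $\varphi$ are $L^1(\pi)$-dense among measurable functions with values in $[-1,1]$. Hence $\mathcal G_N\to\mathcal G$. ∎

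## 7. Proof of Theorem 3

Identify vectors in $\mathbb R^N$ with step functions on $\mathbb T$. We use the standard bound $\|Vf\|_1\le4\|V\|_\square\|f\|_\infty$ for integrable kernels $V$. Also, by dominated convergence,
$$f_N\overset{*}{\rightharpoonup}f\text{ in }L^\infty\quad\Longrightarrow\quad\|Wf_N-Wf\|_1\to0. \tag{7.1}$$
The implication (b)⇒(c) is the contraction principle.

### (a) implies (b)

Let $\zeta$ be a vector of independent uniform signs. For any bounded kernel $W'$, the inequality in (5.3) gives
$$v(A^N)\le K\big(4\|W_N-W\|_\square+\|W-W'\|_1+N^{-1/2}\|W'\|_\infty\big).$$
Hence $v(A^N)\to0$.

Every element of $\mathcal S_k(\mathcal G_N)$ is within $N^{-1}+4k\|W_N-W\|_\square$ of $\mathcal S_k(\mathcal G_W)$. Conversely, block averaging of $f$ shows that each element of $\mathcal S_k(\mathcal G_W)$ is a limit of elements of $\mathcal S_k(\mathcal G_N)$. This approximation is uniform because $\mathcal S_k(\mathcal G_W)$ is totally bounded. So $\mathcal G_N\to\mathcal G_W$, and Theorem 2 applies.

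It remains to show that $I_W$ is lower semicontinuous. Let $Q_j\to Q$ in $\mathsf d$, all with Lebesgue first marginal. Put
$$\chi_j(x)=\sup_f\Big|\int W(x,x')f(y)\,(Q_j-Q)(dx',dy)\Big|,$$
where $f$ ranges over the 1-Lipschitz functions on $\mathcal C$ with $f(0)=0$. Truncate $f$ at height $s$, and then replace $W$ by a Lipschitz kernel $W'$. This gives
$$\int\chi_j\,dx\le K\int_{\|y\|>s}\|y\|\,d(Q_j+Q)+2s\|W-W'\|_1+C_{s,W'}\,\mathsf d(Q_j,Q).$$
Convergence in $\mathsf d$ implies uniform integrability, so $\int\chi_j\,dx\to0$.

The signed measures $\int W(x,x')Q_j^{x'}dx'$ and $\int W(x,x')Q^{x'}dx'$ have equal mass. Their fields therefore differ by at most $C\chi_j(x)$. By (3.1), the reference measures $dx\,P[x,\int W(x,x')Q_j^{x'}dx']$ converge to the one for $Q$. Joint lower semicontinuity of relative entropy finishes the proof.

This last argument did not use (a). Together with Lemma 7(b), it shows that $I_W$ and $\mathcal I_W$ are always good rate functions.

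### (c) implies (a)

The idea is to force groups of spins along prescribed curves of large amplitude. A defect in cut norm would make some such motion cheaper than $\mathcal I_W$ permits.

We use the entropy form of Girsanov's theorem [F, L]. Let $\mathbb P$ be the law of a non-explosive diffusion with locally Lipschitz drift and noise $\sqrt2\,dB$. Then $H(\mathbb Q|\mathbb P)<\infty$ exactly when the initial entropy is finite and $\mathbb Q$ solves the same equation with an additional adapted drift $\beta\in L^2(dt\,d\mathbb Q)$. In that case
$$H(\mathbb Q|\mathbb P)=H(\mathbb Q_0|\mathbb P_0)+\tfrac14\mathbb E_{\mathbb Q}\int_0^T|\beta_t|_2^2\,dt. \tag{7.2}$$
Let $P^h$ be the law of one spin with drift $-\Psi'+h_t$ and a given initial law, where $h$ is continuous. If $\beta$ is the additional drift of $\eta$ relative to $P^0$, then (7.2) gives
$$H(\eta|P^h)=H(\eta|P^0)+\int_0^T\big(\tfrac14h_t^2-\tfrac12h_t\,\mathbb E_\eta\beta_t\big)dt, \tag{7.3}$$
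and the two entropies are finite together.

**Step 1: the defect matrix.** Suppose that (c) holds and (a) fails. The block averages of $W$ converge to $W$ in $L^1$, and the cut norm of a step kernel is attained on unions of blocks. So along a subsequence there are unions of blocks $E_N,F_N$ with $|\int_{E_N\times F_N}(W_N-W)|$ bounded away from zero.

Let $V_1^N,\dots,V_4^N$ be the partition generated by $E_N$ and $F_N$. Passing to a further subsequence, we may assume
$$1_{V_a^N}\overset{*}{\rightharpoonup}p_a,\qquad\int_{V_a^N\times V_c^N}W_N\to\alpha_{ac}.$$
By (7.1), the $4\times4$ matrix
$$\Theta_{ac}=\alpha_{ac}-\langle p_a,Wp_c\rangle=\lim_N\int_{V^N_a\times V^N_c}(W_N-W)$$
is nonzero. We will show that it must vanish. Write $\bar p_a=\int p_a\,dx$.

**Step 2: disjoint tubes.** Let
$$\mathcal O=\{z\in\mathbb R^4:z_{a+1}-z_a>6\text{ for }a=1,2,3\}.$$
Call $z\in\mathbb R^4$ *admissible* if each $z_a$ is the mean of $\mu$ conditioned on some open interval of length 2. Since $\mu$ has full support, every point of $\mathbb R^4$ is within distance 1 of an admissible point.

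Let $\gamma:[0,T]\to\mathcal O$ be piecewise linear, with $\gamma(0)$ admissible. Consider the process
$$\theta_0+\sqrt2B_t+\gamma_a(t)-\gamma_a(0),$$
where $\theta_0\sim\mu$ is conditioned on the interval belonging to $\gamma_a(0)$, and $B$ is conditioned on $\|\sqrt2B\|\le1$. Its marginal $\nu^a_t$ has mean $\gamma_a(t)$ and is supported in $[\gamma_a(t)-3,\gamma_a(t)+3]$. These four intervals are disjoint.

The law of this process has finite entropy relative to $P^0$. Indeed, by the Cameron–Martin formula it has finite entropy relative to the unconditioned law of $\theta_0+\sqrt2B$. The density of $P^0$ relative to the latter is
$$\exp\Big(\tfrac12\Psi(y_0)-\tfrac12\Psi(y_T)+\int_0^T\big(\tfrac12\Psi''-\tfrac14\Psi'^2\big)(y_t)\,dt\Big),$$
which is bounded away from zero on bounded sets.

Let $\eta^a$ minimize $H(\cdot|P^0)$ among path laws with marginals $(\nu^a_t)_t$, and let $s_a<\infty$ be the minimum. It is attained because the constraint is closed and entropy has compact level sets. Put
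$$\nu_t=dx\sum_ap_a(x)\nu^a_t,\qquad G(z)=\max_a\sup_{|\theta-z_a|\le3}\big(1+\theta^2+\Psi'(\theta)^2\big),\qquad \mathcal K(\gamma)=1+\int_0^TG(\gamma(t))\,dt .$$
The constants below do not depend on $\gamma$.

**Step 3: an upper bound on $\mathcal I_W(\nu)$.** Let $\mathbb P_N$ be the law of (1.1). Under $\mathbb Q_N$, let the spins be independent, with law $\eta^a$ on $V^N_a$. Let $\beta^i$ be their additional drifts relative to $P^0$. By (7.2),
$$H(\mathbb Q_N|\mathbb P_N)=N\sum_a|V_a^N|s_a-\frac12\sum_{i,j}A_{ij}\,\mathbb E\int_0^T\beta^i_tX^j_t\,dt+\frac14\mathbb E\int_0^T|AX_t|_2^2\,dt,$$
where $|V_a^N|$ is Lebesgue measure. The last term is at most $CN\mathcal K(\gamma)$.

For $i$ in class $a$ and $j$ in class $c$, we claim that
$$\Big|\mathbb E\int_0^T\beta^i_tX^j_t\,dt-\int\gamma_c\,d\gamma_a\Big|\le C\mathcal K(\gamma).$$
For $i\ne j$, this follows from independence and $\mathbb E\beta_t^i=\dot\gamma_a(t)+\mathbb E\Psi'(X^i_t)$. For $i=j$, Itô's formula shows that the difference equals
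$$\tfrac12\big(\operatorname{Var}X^i_T-\operatorname{Var}X^i_0\big)-T+\mathbb E\int_0^TX^i_t\Psi'(X^i_t)\,dt,$$
and both variances are at most 9.

Under $\mathbb Q_N$, the empirical process converges to $\nu$ in probability. Apply the inequality
$$-\mathbb Q_N(E)\log\mathbb P_N(E)\le H(\mathbb Q_N|\mathbb P_N)+\log2$$
to the event that the empirical process lies in a closed ball around $\nu$. Use (c), shrink the ball, and use the lower semicontinuity of $\mathcal I_W$. We obtain
$$\mathcal I_W(\nu)\le\sum_a\bar p_as_a-\frac12\sum_{a,c}\alpha_{ac}\int\gamma_c\,d\gamma_a+C\mathcal K(\gamma). \tag{7.4}$$

**Step 4: a lower bound on $\mathcal I_W(\nu)$.** Let $Q$ have flow $\nu$ and $I_W(Q)<\infty$. For almost every $x$, the law $Q^x$ has marginals $\sum_ap_a(x)\nu^a_t$ for all $t$.

A continuous path cannot pass between the disjoint tubes. Hence $Q^x=\sum_ap_a(x)Q^{a,x}$, where the $Q^{a,x}$ are mutually singular and have marginals $(\nu^a_t)_t$. It follows that
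$$H(Q^x|P^0)=\sum_ap_a(x)\big(H(Q^{a,x}|P^0)+\log p_a(x)\big)\ge\sum_ap_a(x)s_a-\log4 .$$
The field at $x$ is $h_t=\sum_c(Wp_c)(x)\gamma_c(t)$. The mean additional drift is $\sum_ap_a(x)\dot\gamma_a(t)+\int\Psi'\,d\nu^x_t$. Insert these in (7.3) and integrate over $x$:
$$\mathcal I_W(\nu)\ge\sum_a\bar p_as_a-\frac12\sum_{a,c}\langle p_a,Wp_c\rangle\int\gamma_c\,d\gamma_a-C\mathcal K(\gamma). \tag{7.5}$$

**Step 5: the defect vanishes.** Comparing (7.4) and (7.5), the costs $s_a$ cancel:
$$\sum_{a,c}\Theta_{ac}\int\gamma_c\,d\gamma_a\le C\mathcal K(\gamma).$$
The left side is invariant under reparametrization. Fix $z^*\in\mathcal O$. If $\gamma$ passes through $z^*$, reparametrize it to stay at $z^*$ for all but an arbitrarily short time. This gives
$$\sum_{a,c}\Theta_{ac}\int\gamma_c\,d\gamma_a\le C(1+TG(z^*)) \tag{7.6}$$
for every polygonal path in $\mathcal O$ that starts at an admissible point and passes through $z^*$.

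Any polygonal loop at $z^*$ can be inserted arbitrarily often, in either direction. So the integral over every such loop vanishes, which forces $\Theta$ to be symmetric.

The left side of (7.6) is then $\frac12(\mathsf q(\gamma(T))-\mathsf q(\gamma(0)))$, where $\mathsf q(z)=z^\top\Theta z$. Let $z_1<\dots<z_4$ and $s\to\infty$. Paths with a fixed start and endpoint $sz$ give $\mathsf q(z)\le0$. Paths from an admissible point within distance 1 of $sz$ to $z^*$ give $\mathsf q(z)\ge0$.

Thus $\mathsf q$ vanishes on an open set, and $\Theta=0$. This contradiction proves Theorem 3. ∎

## 8. Proof of Theorem 4

Write $\ell=\ell_N$. Condition (H3) holds for some $K\ge\|J\|_1$, and $v(A^N)=O(1/\ell)$. For $\tau\in\mathbb N$, let $\mathcal G^\tau$ be the network on $\mathbb T\times(\mathbb R/\tau\mathbb Z)$ with uniform measure and
$$\xi(x,y)=x,\qquad\mathsf Af(x,y)=\int J(s)f(x,y-s)\,ds .$$
By Theorem 2, the LDP follows once we show that $\mathcal G_N\to\mathfrak G=\{\mathcal G^\tau:\tau\in\mathbb N\}$.

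*Approximating $\mathcal S_k(\mathcal G_N)$.* Given $f:\mathbb Z/N\mathbb Z\to[-1,1]^k$, put $\tilde f(z)=f(\lfloor\ell z\rfloor)$. By uniform continuity of $J$,
$$(Af)(\lfloor\ell z\rfloor)=J*\tilde f(z)+o(1),$$
uniformly in $f$ and $z$. Fix $\tau$ and put $n_N=\lfloor N/(\ell\tau)\rfloor$. For $0\le y<\tau$, define
$$z(x,y)=\lfloor n_Nx\rfloor\tau+y,\qquad f'(x,y)=\tilde f(z(x,y)),$$
and extend $f'$ periodically in $y$.

The site $\lfloor\ell z(x,y)\rfloor$ is uniform up to an error $o(1)$ in total variation, and its position is $x+o(1)$. Moreover $\mathsf Af'(x,y)=J*\tilde f(z(x,y))$ unless $y$ is within a bounded distance of $0$ or $\tau$. So every element of $\mathcal S_k(\mathcal G_N)$ is within $O(1/\tau)+o(1)$ of $\mathcal S_k(\mathcal G^\tau)$. Let $N\to\infty$ and then $\tau\to\infty$.

*Approximating $\mathcal S_k(\mathfrak G)$.* Let $f':\mathbb T\times(\mathbb R/\tau\mathbb Z)\to[-1,1]^k$ be continuous, and put $f(i)=f'(i/N,i/\ell)$. The points $(i/N,\ i/\ell\bmod\tau)$ equidistribute. Outside $O(\ell)$ sites,
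$$(Af)(i)=\mathsf Af'(i/N,i/\ell)+o(1).$$
So the corresponding laws converge. Continuous functions are dense in $L^1$, and $\mathcal S_k(\mathfrak G)$ is totally bounded. Hence $\mathcal G_N\to\mathfrak G$.

*The zero.* For the trivial tilt on $\mathcal G^\tau$, the profiles independent of $y$ form a closed invariant set. So $Q_{\mathcal G^\tau}$ is the unique solution of $Q^x=P[x,(\int J)Q^x]$, for every $\tau$. By (3.6) it is the only zero of $\bar I_{\mathfrak G}$.

*No kernel gives the rate function.* Let $J\not\equiv0$, and choose $\omega\ne0$ with $\hat J(\omega):=\int J(s)e^{-\mathrm i\omega s}ds\ne0$. The step functions $f_N(j)=\cos(\omega j/\ell)$ tend weak-* to zero, while $\|W_Nf_N\|_1\to\frac2\pi|\hat J(\omega)|>0$. By (7.1), $W_N$ has no cut-norm limit. Theorem 3 gives the last assertion. ∎

## 9. The gradient-flow form

Finally, we show that the rate function in Theorem 3 has the form found in [BB] whenever $W$ is symmetric. The kernel may be discontinuous and unbounded.

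Consider the spin model with $\Psi$ and $\mu=dx\,\mu^x$ satisfying the assumptions of [BB] for $J=0$. In particular, $\Psi$ is a confining polynomial and the laws $\mu^x$ have uniformly Gaussian tails. For $\nu=dx\,\nu^x$ with density $\varrho$ and mean $m(x)=\int\theta\,d\nu^x$, put
$$\mathcal F_W(\nu)=H(\nu\,|\,e^{-\Psi}dx\,d\theta)-\tfrac12\langle m,Wm\rangle,\qquad\mathcal D_W(\nu)=\int\Big|\frac{\partial_\theta\varrho}{\varrho}+\Psi'-Wm\Big|^2d\nu .$$
Each is infinite if the density or weak derivative it requires does not exist.

Let $|\nu'|$ be the metric speed for the distance $(\int\mathsf W_2(\nu^x,\tilde\nu^x)^2dx)^{1/2}$ of [BB], where $\mathsf W_2$ is the quadratic Wasserstein distance. Define
$$\mathcal R_W(\nu)=H(\nu_0|\mu)+\tfrac12\big(\mathcal F_W(\nu_T)-\mathcal F_W(\nu_0)\big)+\tfrac14\int_0^T\big(\mathcal D_W(\nu_t)+|\nu'|^2(t)\big)dt$$
if $H(\nu_0|\mu)<\infty$ and $\nu$ is absolutely continuous with square-integrable speed. Otherwise set $\mathcal R_W(\nu)=\infty$.

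Result II of [BB], together with their formula for the metric slope, states that the empirical process of their model satisfies the LDP with rate function $\mathcal R_W$, where $W(x,y)=J(x-y)$. We use only the non-interacting case $J=0$. By uniqueness of rate functions, it gives $\mathcal I_0=\mathcal R_0$.

**Proposition 5.** *Under these assumptions, $\mathcal I_W=\mathcal R_W$ for every symmetric $W$ as in Section 2.*

*Proof.* Let $Q$ have flow $\nu$, and put $n_t(x)=\int\|y\|_t\,dQ^x$. Suppose $I_W(Q)<\infty$, and represent $Q$ by a tilt $q$ as in (3.5). By (3.4) and the Gaussian tails, $\bar w(x)=\int\|w(x,\cdot)\|\,dq_x$ belongs to $L^2(\mathbb T)$. By (3.2),
$$n_t\le C(1+\bar w)+C\int_0^t|W|n_s\,ds .$$
Iterate this inequality. The remainder tends to zero in $L^1$, and $|W|$ is bounded on $L^2$, so $n_T\in L^2$. The same argument applies if $I_0(Q)<\infty$.

In either case, the field $h_t=Wm_t$ satisfies $\sup_t|h_t|\le|W|n_T\in L^2$. By (7.2), $I_W(Q)$ and $I_0(Q)$ are therefore finite together. Assume that they are finite.

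Let $\beta$ be the additional drift of $Q^x$. The function $\phi(\theta)=\sqrt{1+\theta^2}$ satisfies $\phi'\Psi'\ge\frac12|\Psi'|-C$. Itô's formula for $\phi$ gives
$$\int_0^T\!\!\int|\Psi'|\,d\nu^x_t\,dt\le C\Big(1+n_T(x)+\mathbb E_{Q^x}\int_0^T|\beta_t|\,dt\Big),$$
and the right side belongs to $L^2(dx)$. Thus $t\mapsto m_t(x)$ is absolutely continuous, with
$$\dot m_t(x)=\mathbb E_{Q^x}\beta_t-\int\Psi'\,d\nu_t^x,$$
and its total variation belongs to $L^2(dx)$. These bounds justify Fubini's theorem in (7.3). Using the symmetry of $W$, we obtain
$$I_W(Q)-I_0(Q)=-\tfrac14\big[\langle m_t,Wm_t\rangle\big]_{0}^{T}+\int_0^T\!\!\int_{\mathbb T}\Big(\tfrac14h_t^2-\tfrac12h_t\int\Psi'\,d\nu^x_t\Big)dx\,dt. \tag{9.1}$$
The right side depends only on $\nu$. It therefore equals $\mathcal I_W(\nu)-\mathcal I_0(\nu)$.

Along an absolutely continuous curve, $m_t$ and $Wm_t$ are bounded in $L^2$. So $\mathcal R_W$ and $\mathcal R_0$ are also finite together. When they are finite, $\mathcal I_0=\mathcal R_0$ is finite, so the bounds above apply. For almost every $(t,x)$, both $\Psi'$ and $\partial_\theta\varrho_t/\varrho_t+\Psi'$ are then $\nu^x_t$-integrable. Hence $\partial_\theta\varrho_t(x,\cdot)$ is integrable and has integral zero.

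Expanding the square in $\mathcal D_W$ now shows that $\mathcal R_W(\nu)-\mathcal R_0(\nu)$ also equals the right side of (9.1). Since $\mathcal I_0=\mathcal R_0$, the proposition follows. ∎
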